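\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, latexsym}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{A Short Proof of Mihalik's Criterion for Simple Connectivity at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\addvspace{12pt}\noindent{\bf #1:}}{
$\Box$\par\addvspace{12pt}}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
M. Mihalik showed that a finitely presented group is simply connected at infinity if its generators and relators commute with enough basis elements of a free abelian subgroup of rank $\geq 3$. He applied this criterion to the mapping class groups of closed surfaces of genus $\geq 3$. We give a short proof of the full criterion. After a finite set is deleted from the Cayley complex, the homotopy class of a loop is a product of group elements, one for each edge. For a suitable finite set, these elements extend over the deleted edges so that the product around each of the given relators is trivial, and the criterion follows. The proof uses no van Kampen diagrams and no distortion estimates.
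\end{abstract}

\section{Introduction}

A space is simply connected at infinity when loops that are far out can be contracted far out. J. Stallings \cite{St62} showed that this property singles out Euclidean space among the contractible open PL-manifolds of dimension $\geq 5$, and M. Davis \cite{Da83} used its failure to find closed aspherical manifolds that are not covered by Euclidean space. For a finitely presented group the property depends only on the quasi-isometry type \cite{Br93}, but it is seldom visible in a presentation. M. Mihalik recently gave a criterion that can be checked one relator at a time [Theorem 1.1, \cite{Mi26}].

Our purpose is to give a short proof of his result, which we call the Main Theorem:

\begin{theorem}[Mihalik]\label{Main}
Let $\langle S:R\rangle$ be a finite presentation of a group $G$, and let $T$ be a basis of a free abelian subgroup $A$ of $G$ of rank at least $3$. Assume:

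\noindent (1) Each $r\in R$ has an associated element $t_r\in T$ that centralizes all the letters of $r$.

\noindent (2) Whenever $s\in S$ occurs in $r\in R$, the centralizer of $s$ contains an element of $T$ other than $t_r$.

\noindent Then $G$ is simply connected at infinity.
\end{theorem}

The elements of $T$ need not belong to $S$, the subgroup $A$ may be distorted, and some generators may occur in no relator. Our argument covers all of these cases at once. If every generator occurs in a relator and $T\subset S$, it shows more: a Cayley complex of $G$ has arbitrarily large finite sets of vertices whose deletion leaves a simply connected complex (Remark \ref{R1}).

The criterion was designed for the following application, also from \cite{Mi26}.

\begin{corollary}[Mihalik]\label{MCG}
If $g\geq 3$, the mapping class group of the closed orientable surface of genus $g$ is 1-ended and simply connected at infinity.
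\end{corollary}

In \cite{Mi26} this is combined with duality and the Proper Hurewicz Theorem to show that these groups are $(4g-7)$-connected at infinity. We have nothing to add to that deduction.

The two closest earlier arguments both start from a van Kampen diagram for a distant loop and build a new disk from it. Mihalik thickens the diagram to a 3-ball. He makes separate constructions at faces, edges and vertices, with cases that depend on how various half planes and half spaces meet a ball in the group. Before him, A. Abrams, N. Brady, P. Dani, M. Duchin and R. Young \cite{ABDDY12} treated mapping class groups in genus $\geq 5$. They push each 2-cell away by a power of a commuting generator, join the pushed cells by strips of commutators, and fill the remaining holes in cosets of an undistorted abelian subgroup. These three geometric ideas underlie our proof as well. The pattern of the hypotheses, in which less connectivity at infinity is needed as the dimension of a cell goes up, goes back to the work of K. Brown and J. Meier \cite{BM00} on actions with infinite cell stabilizers. No result of these three papers is used in our proof.

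The simplification here is that no disk is assembled. We record homotopy classes by the usual non-abelian cocycle attached to a maximal tree, and show that it extends across the deleted part of the complex. Each relator is then checked by itself. There are no choices to reconcile between neighboring cells, and no distinction between interior and boundary cells. Deleting boxes in place of balls removes the metric estimates. Unlike \cite{ABDDY12}, we do not bound the area of a filling.

Definitions and the cocycle are recalled in \S\ref{SCI}. Two elementary lemmas about boxes in $\mathbb Z^n$ are proved in \S\ref{PL}. In \S\ref{Out} we describe the complex we work in and the plan of the argument, which is carried out in \S\ref{PMT}. Corollary \ref{MCG} is deduced in \S\ref{PMCG}.

\section{Simple Connectivity at Infinity and Edge Values}\label{SCI}

Let $X$ be the Cayley 2-complex of a finite presentation of $G$. Its vertex set is $G$, and for each generator $x$ and vertex $v$ we write $(v,x)$ for the edge labeled $x$ from $v$ to $vx$. The group $G$ is {\it simply connected at infinity} if every compact $C\subset X$ lies in a compact $D$ such that each loop in $X-D$ contracts in $X-C$. This does not depend on the finite presentation (see \cite{Geo08}).

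For a set $K$ of vertices of a complex $Z$, let $Z_K$ be the subcomplex formed by the cells that have no vertex in $K$. Every compact subset of $X$ misses $X_K$ for some finite $K$. Since $X$ is locally finite, each such $X_K$ contains the complement of a compact set. So $G$ is simply connected at infinity provided that:

\medskip

\noindent $(\dagger)$ {\it Every finite $K\subset G$ lies in a finite $L\subset G$ such that each edge path loop in $X_L$ is homotopically trivial in $X_K$.}

\medskip

An {\it edge function} $\phi$ assigns to each oriented edge $e$ of a complex a {\it value} $\phi(e)$ in some group, with $\phi(e^{-1})=\phi(e)^{-1}$. The value of an edge path $(e_1,\ldots,e_k)$ is $\phi(e_1)\cdots\phi(e_k)$. It is unchanged by inserting or deleting a backtrack $(e,e^{-1})$. The next lemma is the textbook description of the fundamental group by a maximal tree.

\begin{lemma}\label{Val}
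Let $Y$ be a non-empty CW-complex, not necessarily connected, and let $\{Y_i\}$ be a family of disjoint simply connected subcomplexes. There is an edge function $\phi$ on $Y$ such that:

\noindent (a) an edge path loop has value $1$ if and only if it is homotopically trivial in $Y$;

\noindent (b) every edge of every $Y_i$ has value $1$.
\end{lemma}

\begin{proof}
Choose a maximal tree in each $Y_i$, and enlarge the union of these trees to a forest $F$ consisting of one maximal tree in each component of $Y$. Collapse $F$ to a single point. Each oriented edge $e$ becomes a loop, and we let $\phi(e)\in\pi_1(Y/F)$ be its class. Collapsing a contractible subcomplex is a homotopy equivalence [Proposition 0.17, \cite{Ha02}]. So $Y/F$ is a wedge of spaces, one for each component of $Y$, and each component maps to its summand by a homotopy equivalence. Each summand is a retract of the wedge, and (a) follows. An edge of $Y_i$ can be completed to a loop in $Y_i$ by edges of $F$, so (b) follows from (a).
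\end{proof}

\section{Principal Lemmas}\label{PL}

Let $E^n$ be the 2-skeleton of the tiling of $\mathbb R^n$ by unit cubes with vertices in $\mathbb Z^n$. A {\it box} is a subset of $\mathbb Z^n$ that is a product of finite intervals of integers. The empty set counts as a box. Translates of boxes are boxes, and a box meets each coordinate subgroup of $\mathbb Z^n$ in a box of that subgroup.

\begin{lemma}\label{L1}
If $B\subset\mathbb Z^n$ is a box, then $E^n_B$ is connected for $n\geq 2$ and simply connected for $n\geq 3$.
\end{lemma}

\begin{proof}
This is clear if $B$ is empty. Otherwise write $B=\mathbb Z^n\cap\prod[k_i,l_i]$ with integers $k_i\leq l_i$, and let $U=\prod(k_i-1,l_i+1)$. A closed cell of the tiling has a vertex in $B$ exactly when it meets $U$, and $\mathbb R^n-U$ is a union of closed cells. Hence $E^n_B$ is the 2-skeleton of $\mathbb R^n-U$, and $\mathbb R^n-U$ deformation retracts to the $(n-1)$-sphere $\partial U$.
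\end{proof}

\begin{lemma}\label{L2}
If $n\geq 2$ and $B,B'\subset\mathbb Z^n$ are boxes, then $E^n_{B\cup B'}$ is connected.
\end{lemma}

\begin{proof}
Let $v$ be a vertex outside $B\cup B'$. A box that meets two of the $2n$ coordinate rays at $v$ contains $v$. So at most one of these rays meets $B$, at most one meets $B'$, and some ray misses both. Fix a box $B''$ containing $B\cup B'$. The ray joins $v$ to $E^n_{B''}$, which is connected by Lemma \ref{L1}.
\end{proof}

\section{Outline of the Proof of the Main Theorem}\label{Out}

Conditions (1) and (2) call on only finitely many elements of $T$, so we may assume that $T$ is finite, with $p\geq 3$ elements. We use this basis to identify $A$ with $\mathbb Z^p$. If $s\in S$ occurs in some relator, let $T_s$ be the set of elements of $T$ that commute with $s$. Otherwise let $T_s=\emptyset$. Put $A_s=\langle T_s\rangle$. By (1) and (2):
\begin{equation}\label{hyp}
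\hbox{if $s$ occurs in $r\in R$, then $t_r\in A_s$ and $A_s$ has rank $\geq 2$.}
\end{equation}

Regard $S$ and $T$ as disjoint sets of letters, and for each $t\in T$ choose a word $w_t$ in $S^{\pm1}$ that represents $t$. Let $X$ be the Cayley 2-complex with generators $S\sqcup T$ and relators
$$r\ \ (r\in R),\qquad t^{-1}w_t\ \ (t\in T),\qquad [t,t'],\qquad [s,t]\ \ (s\in S,\ t\in T_s),$$
where there is one relator $[t,t']$ for each pair of distinct elements of $T$. The first two families already present $G$ and the other two hold in $G$, so this is a finite presentation of $G$. We call an edge an $S$-edge or a $T$-edge according to its label. An {\it $S$-loop} is an edge path loop made of $S$-edges. Three more terms are needed.

The {\it flat} over a coset $vA$ consists of the vertices in $vA$, together with the $T$-edges and the 2-cells labeled $[t,t']$ at these vertices. The map $a\mapsto va$ identifies $E^p$ with this flat. Distinct flats are disjoint, and each $T$-edge lies in a flat.

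The $S$-edges $(v,s)$ and $(va,s)$ are {\it parallel} if $a\in A_s$. This is an equivalence relation. The second of these edges runs from $va$ to $vas=vsa$.

A finite set $K\subset G$ is {\it boxed} if
$$B_v=\{a\in A\ |\ va\in K\}$$
is a box for every $v\in G$. It is enough to check this for one $v$ in each coset of $A$. Every finite set lies in a boxed one, since it meets only finitely many cosets and can be enlarged to a box in each of them.

The plan is to take $K$ boxed and apply Lemma \ref{Val} to $X_K$. Since $A$ has rank $\geq 3$, we can give all $T$-edges the value $1$. Since a non-trivial $A_s$ has rank $\geq 2$, parallel $S$-edges of $X_K$ then have equal values, and we can use parallelism to give values to the deleted $S$-edges. Since $t_r$ has infinite order, each loop labeled $r$ has a parallel copy in $X_K$ and so has value $1$. It follows that all $S$-loops have value $1$.

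\section{Proof of the Main Theorem}\label{PMT}

Fix a boxed set $K$ and let $Y=X_K$. The part of $Y$ in the flat over $vA$ is a copy of $E^p_{B_v}$, which is simply connected by Lemma \ref{L1}. Apply Lemma \ref{Val} to these subcomplexes. We obtain an edge function $\phi$ on $Y$ such that every $T$-edge has value $1$, and a loop has value $1$ exactly when it is homotopically trivial in $Y$.

\begin{lemma}\label{L3}
Parallel $S$-edges of $Y$ have the same value.
\end{lemma}

\begin{proof}
Consider the parallel class of $(v,s)$. If $A_s$ is trivial, the class has only one member. Otherwise $A_s$ has rank $\geq 2$ by (\ref{hyp}). For $a\in A_s$, the edge $(va,s)$ has end points $va$ and $vsa$, so it lies in $Y$ exactly when $a$ belongs to
$$N=A_s-(B_v\cup B_{vs}).$$
This is the complement of two boxes in $A_s$. By Lemma \ref{L2}, any two points of $N$ are joined within $N$ by steps in $T_s^{\pm1}$. It therefore suffices to compare $(va,s)$ with $(vat,s)$ when $a,at\in N$ and $t\in T_s$. These edges are opposite sides of a 2-cell labeled $[s,t]$. Their end points are all the vertices of this cell, so the cell lies in $Y$ and its boundary has value $1$. Its other two sides are $T$-edges. Hence $\phi(va,s)=\phi(vat,s)$.
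\end{proof}

\begin{lemma}\label{L4}
Every $S$-loop in $Y$ is homotopically trivial in $Y$.
\end{lemma}

\begin{proof}
Give each $S$-edge $(v,s)$ of $X$ the common value of the edges of $Y$ that are parallel to it, or the value $1$ if there are none. By Lemma \ref{L3} this defines an edge function $\bar\phi$ on all the $S$-edges of $X$. It is constant on parallel classes and agrees with $\phi$ on the $S$-edges of $Y$.

Let $\rho$ be a loop in $X$ labeled by some $r\in R$, with vertices $v_0,\ldots,v_k$. Let $\rho_n$ be the loop labeled $r$ that begins at $v_0t_r^n$. By (\ref{hyp}), its vertices are $v_0t_r^n,\ldots,v_kt_r^n$, and each of its edges is parallel to the corresponding edge of $\rho$. Since $t_r$ has infinite order and $K$ is finite, we can choose $n$ so that none of these vertices is in $K$. Then $\rho_n$ bounds a 2-cell of $Y$, and
$$\bar\phi(\rho)=\bar\phi(\rho_n)=\phi(\rho_n)=1.$$

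Now let $\alpha$ be an $S$-loop in $Y$. Since $\langle S:R\rangle$ presents $G$, the label of $\alpha$ is freely equal to a product of conjugates of elements of $R^{\pm1}$. So, up to backtracks, $\alpha$ is a product of loops $(\beta,\rho^{\pm1},\beta^{-1})$, where $\beta$ is a path of $S$-edges in $X$ and $\rho$ is as above. Each of these loops has $\bar\phi$-value $1$. Hence $\phi(\alpha)=\bar\phi(\alpha)=1$, and $\alpha$ is homotopically trivial in $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
It suffices to verify $(\dagger)$ for boxed $K$. Let $W$ be the greatest length of a word $w_t$, and let $L$ be the set of vertices within edge path distance $W$ of $K$. If a $T$-edge $(v,t)$ lies in $X_L$, then the path labeled $w_t$ at $v$ misses $K$, so the 2-cell bounded by this edge and this path lies in $X_K$. Thus every edge path loop in $X_L$ is homotopic in $X_K$ to an $S$-loop. By Lemma \ref{L4}, it is homotopically trivial in $X_K$.
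\end{proof}

\begin{remark}\label{R1}
{\rm Suppose every $s\in S$ occurs in a relator. Then each parallel class is infinite and so has a member in $Y$. Hence, for all $v\in G$ and $s\in S$, an edge of $Y$ joins the parts of $Y$ in the flats over $vA$ and $vsA$. These parts are connected and $S$ generates $G$, so $Y$ is connected. As $K$ can be arbitrarily large, $G$ is 1-ended.

Suppose also that each $t\in T$ is represented by a letter of $S$, and take $w_t$ to be that letter. A 2-cell labeled $t^{-1}w_t$ then has the same vertices as its $T$-edge, so we may take $L=K$ above. In this case $X_K$ is simply connected for every boxed $K$.}
\end{remark}

\section{Presentations for Mapping Class Groups}\label{PMCG}

We deduce Corollary \ref{MCG}, using the same presentation and the same set $T$ as in \cite{Mi26}. Let $g\geq 3$. By a theorem of S. Gervais [Theorem 1, \cite{Ge01}], the mapping class group of the closed orientable surface of genus $g$ has a finite presentation whose generators are the Dehn twists
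$$b,\quad b_1,\ldots,b_{g-1},\quad a_1,\ldots,a_{2g-2},\quad c_{i,j}\ \ (1\leq i,j\leq 2g-2,\ i\ne j)$$
about the curves in Figure 1 of that paper. The relations are of three kinds. Each {\it handle} relation equates two of the $c_{i,j}$. The {\it braid} relations are $xy=yx$ when the curves of $x$ and $y$ are disjoint, and $xyx=yxy$ when they cross once. The {\it star} relations are $c_{i,j}c_{j,k}c_{k,i}=(a_ia_ja_kb)^3$ for certain triples $(i,j,k)$, where $c_{l,l}=1$. In particular, every generator occurs in a relator, and the only relator containing both $b_1$ and $b_2$ is $[b_1,b_2]$.

Let $T=\{c_{1,2},c_{3,4},c_{1,3}\}$. Gervais draws the surface as a torus with $g-1$ handles attached, and the curve of $b_i$ runs over the $i$-th handle. The curves of $c_{1,2}$ and $c_{3,4}$ are meridians of the first and second handles, and the curve of $c_{1,3}$ cuts off the first handle. These three curves are essential, disjoint and pairwise non-isotopic, so $T$ is a basis of a free abelian group of rank 3 (see Chapter 3 of \cite{FM12}). Twists about disjoint curves commute, so the figure also shows that:

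\medskip

\noindent (i) $c_{1,2}$ commutes with every generator other than $b_1$;

\noindent (ii) $c_{3,4}$ commutes with every generator other than $b_2$;

\noindent (iii) $c_{1,3}$ commutes with $b_1$ and $b_2$.

\medskip

Take $t_r=c_{1,2}$ if $b_1$ does not occur in $r$, take $t_r=c_{3,4}$ if $b_1$ occurs and $b_2$ does not, and take $t_r=c_{1,3}$ if $r=[b_1,b_2]$. This gives condition (1). Every generator commutes with at least two elements of $T$, which gives condition (2). Corollary \ref{MCG} now follows from Theorem \ref{Main} and Remark \ref{R1}.

\end{document}
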